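% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification=1200
\nologo
\define\Ad{\operatorname{Ad}}
\define\grad{\operatorname{grad}}
\define\hol{\operatorname{hol}}
\define\dist{\operatorname{dist}}

\topmatter
\title The stratification of central Yang-Mills connections\\
over a surface, without a local model
\endtitle
\abstract
Fix a closed oriented Riemannian surface $\Sigma$, a compact, possibly disconnected, Lie group $G$ with an invariant scalar product on its Lie algebra, and a principal $G$-bundle $\xi$ over $\Sigma$. Huebschmann proved that orbit types cut the moduli space of central Yang-Mills connections on $\xi$ into Whitney strata, each symplectic and of finite volume. We give a short proof which uses neither a normal form for a momentum mapping nor singular symplectic reduction. A formula for the derivative of a product of commutators supplies polynomial vector fields that preserve the orbit types. Their flows show at one stroke that the strata are smooth and that the decomposition is a product along each of them. The Whitney conditions and the finiteness of the volumes then follow from basic properties of semialgebraic sets.
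\endabstract
\endtopmatter
\document
\rightheadtext{The stratification without a local model}

\head Introduction\endhead

Throughout, $\Sigma$ is a closed connected oriented Riemannian surface of genus $\ell$, and $\xi\colon P\to\Sigma$ is a principal bundle whose structure group $G$ is a compact Lie group, possibly disconnected. The Lie algebra $\frak g$ of $G$ carries an invariant scalar product. This defines the constant 2-form $\sigma(\alpha,\beta)=\int_\Sigma\alpha\wedge\beta$ on the affine space of smooth connections, cf. {\smc Atiyah-Bott}~\cite{2}. Write $\Cal N(\xi)$ for the space of central Yang-Mills connections, assumed non-empty, and $N(\xi)$ for its quotient by the gauge group. Our purpose is a simple proof of the following result of {\smc Huebschmann}~\cite{13}.

\proclaim{Theorem}
The connected components of the orbit types form a Whitney stratification of $N(\xi)$. On every stratum, $\sigma$ induces a symplectic form of finite total volume.
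\endproclaim

The precise assertions are (3.2) and (3.5) below.

The proof in \cite{13} has two large ingredients. The first is the Kuranishi model of \cite{12}, which presents $N(\xi)$ locally as a symplectic quotient. The second is the theory of such quotients due to {\smc Sjamaar-Lerman}~\cite{19}, built on the Marle-Guillemin-Sternberg normal form. The first ingredient can be traded for an extended moduli space, see {\smc Huebschmann}~\cite{14} and {\smc Jeffrey}~\cite{15}, or for the group valued momentum mappings of {\smc Alekseev-Malkin-Meinrenken}~\cite{1}. The singular points are then still treated by means of \cite{19}. {\smc Diez-Rudolph}~\cite{6} work instead with a normal form in infinite dimensions.

We use neither ingredient. Holonomy identifies $N(\xi)$ with $R/G$, where $R$ is open and closed in a fibre of the map $r=\prod[a_j,b_j]$ from $G^{2\ell}$ to $G$. The main step is the formula (2.4). It shows that {\it the kernel of $dr$ at a point is isomorphic to the normal space of the orbit through a second point with the same stabilizer\/}. Gradients of invariant polynomials thereby become vector fields tangent to the fibres of $r$. There are as many of these as the implicit function theorem leaves room for, and this forces the strata to be smooth. We never have to determine what the singularities look like.

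Several of the ideas are old. The holonomy description is that of \cite{2}, and the description of $\sigma$ by cocycles is that of {\smc Goldman}~\cite{8}; Section 1 proves what we need of both. The second point just mentioned comes from a variant of the {\it dual generators\/} of a surface group. These go back to {\smc Weil}; see {\smc Guruprasad}~\cite{11}, who follows {\smc K.~Saito}, and {\smc Meusburger}~\cite{17}. Our vector fields stand in for the hamiltonian ones of \cite{9} and \cite{1}. That hamiltonian flows sweep out the strata of a reduced space is known from \cite{19} and {\smc Cushman-\'Sniatycki}~\cite{5}. Deriving Whitney regularity from homogeneity and semialgebraicity is also a familiar device, cf. {\smc Mol}~\cite{18}, and (3.5) adapts the usual proof that a bounded semialgebraic set has finite volume. What we add is that the vector fields can be written down first, with no symplectic geometry, and that they make the local model unnecessary.

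The results quoted without proof are textbook ones: Poincar\'e duality, the slice theorem, Hilbert's theorem on invariants, and generalities on semialgebraic sets and Whitney's conditions. Each is stated where it is needed.

\head 1. The passage to representations\endhead

We realize $G$ as a closed, hence real algebraic, group of orthogonal matrices. Then $M=G^{2\ell}$ is a compact real algebraic manifold on which $G$ acts by conjugation. Lengths, gradients and orthogonal complements on $M$ refer to the trace scalar product $\langle\ ,\ \rangle$ of matrices. For $m=(a_1,b_1,\dots,a_\ell,b_\ell)\in M$, let $G_m$ be the stabilizer and put
$$
r(m)=\prod_{j=1}^\ell a_jb_ja_j^{-1}b_j^{-1},\qquad Z_m=\ker dr_m,\qquad B_m=T_m(G\cdot m).
$$

Let $\frak z$ be the Lie algebra of the centre of $G$, and $\nu$ the area form, scaled to have integral $1$. A connection $A$ is {\it central Yang-Mills\/} if its curvature $K_A$ has values in $\frak z$ and $d_A{*K_A}=0$. This means that $K_A=X\nu$ for a constant $X\in\frak z$. The constant does not depend on $A$. Indeed, the orthogonal projection $\frak g\to\frak z$ is invariant and kills brackets, so it turns $K_{A+\eta}-K_A=d_A\eta+\frac12[\eta,\eta]$ into an exact form.

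Choose a base point $Q$ and loops $x_1,y_1,\dots,x_\ell,y_\ell$ which generate $\pi=\pi_1(\Sigma,Q)$ with the single relator $\prod[x_j,y_j]$. By a {\it pair\/} $(A,p)$ we mean a connection $A\in\Cal N(\xi)$ and a point $p\in P$ over $Q$. The horizontal lift from $p$ of a loop $\gamma$ ends at a point $p\hol(\gamma)^{-1}$; with this convention $\hol$ is multiplicative. Suppose that $\gamma$ bounds a map $f$ from a disc to $\Sigma$, and write $f^*\nu=d\theta$. Then $f^*A-X\theta$ is flat, whence $\hol(\gamma)=\exp(X\int f^*\nu)$. Thus:
\smallskip\noindent
(1.1) {\it The holonomy of a contractible loop is central and is the same for all pairs.}
\smallskip
Let $\chi(A,p)\in M$ consist of the holonomies of the loops $x_j,y_j$, and let $R$ be the image of $\chi$. By (1.1), $R\subseteq r^{-1}(c)$ for a central element $c$. Since $\chi(A,pg)=g^{-1}\chi(A,p)g$, the set $R$ is $G$-invariant.

Let $(\widetilde\Sigma,\widetilde Q)$ be the universal cover and let $m=\chi(A,p)$. For a word $\gamma$ in the generators, $m(\gamma)$ denotes its value at $m$. By (1.1), parallel transport from $p$ identifies the $\roman{ad}(\xi)$-valued forms on $\Sigma$ with the $\frak g$-valued forms $\eta$ on $\widetilde\Sigma$ that are {\it equivariant\/}, in the sense that $\gamma^*\eta=\Ad_{m(\gamma)}\eta$ for $\gamma\in\pi$. Under this identification $d_A$ becomes $d$. We fix a smooth function $\rho\geq0$ on $\widetilde\Sigma$ with compact support and $\rho(\widetilde Q)=1$, whose translates $\rho_\gamma=\rho\circ\gamma^{-1}$ add up to $1$.

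\proclaim{Proposition 1.2}
{\rm (1)} The set $R$ is a union of connected components of $r^{-1}(c)$.
\newline\noindent
{\rm (2)} Let $m=\chi(A,p)$. For $n\in R$ near $m$ there are connections $A_n\in\Cal N(\xi)$ with $A_m=A$ and $\chi(A_n,p)=n$. They depend continuously on $n$, and smoothly when $n$ ranges over a submanifold of $M$.
\newline\noindent
{\rm (3)} The map $\chi$ induces a homeomorphism $N(\xi)\to R/G$ which preserves orbit types.
\endproclaim

\demo{Proof}
For $n\in r^{-1}(c)$ consider the matrix valued function
$$
U_n=\sum_{\gamma\in\pi}\rho_\gamma\,n(\gamma)m(\gamma)^{-1}
$$
on $\widetilde\Sigma$. The choice of a word for $\gamma$ is immaterial because $r(n)=r(m)$ is central. We have $U_n(\widetilde Q)=1$ and $U_n(\gamma x)=n(\gamma)U_n(x)m(\gamma)^{-1}$.

Only finitely many terms are non-zero on the support of $\rho$. Hence there is an $\varepsilon>0$, {\it independent of\/} $m$, such that for $|n-m|<\varepsilon$ the values of $U_n$ lie in a fixed metric tubular neighborhood of $G$, first on that support and then everywhere. Let $u_n(x)$ be the point of $G$ nearest to $U_n(x)$. Left and right multiplications by $G$ are isometries, so $u_n$ satisfies the same two identities as $U_n$.

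The form $\eta_n=u_n^{-1}du_n$ is therefore equivariant, and $d\eta_n+\frac12[\eta_n,\eta_n]=0$. Thus $A_n=A+\eta_n$ lies in $\Cal N(\xi)$. Its horizontal paths from $p$ are those of $A$ multiplied on the right by $u_n^{-1}$. Its holonomy along a generator $\gamma$ is then $u_n(\gamma\widetilde Q)m(\gamma)=n(\gamma)$. This proves (2). It also shows that $R$ contains the $\varepsilon$-neighborhood in $r^{-1}(c)$ of each of its points, which gives (1).

Suppose $\chi(A,p)=\chi(A',p')$. By (1.1) the two pairs have the same holonomy along every loop. Matching their horizontal paths then defines a gauge transformation, the only one that takes $(A,p)$ to $(A',p')$. Conversely, $\chi$ is gauge invariant. It follows that $N(\xi)\to R/G$ is bijective and, taking $A'=A$, that evaluation at $p$ maps the stabilizer of $A$ isomorphically onto $G_m$. The bijection is continuous, and so is its inverse, by (2). \qed
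\enddemo

We shall use Poincar\'e duality in this form: $\sigma$ induces a non-degenerate pairing on the first cohomology group $\roman H^1_A$ of the flat euclidean bundle $(\roman{ad}(\xi),d_A)$.

\proclaim{Lemma 1.3}
There is a $G$-invariant family of alternating forms $\omega_m$ on the spaces $Z_m$, $m\in R$, with the following properties.
\newline\noindent
{\rm (1)} The null space of $\omega_m$ is $B_m$.
\newline\noindent
{\rm (2)} If $\alpha,\beta$ are velocities at $A$ of smooth curves in $\Cal N(\xi)$, and $m=\chi(A,p)$, then $\sigma(\alpha,\beta)=\omega_m(d\chi(\alpha),d\chi(\beta))$.
\newline\noindent
{\rm (3)} $|\omega_m(v,w)|\leq C|v||w|$, with $C$ independent of $m$.
\endproclaim

\demo{Proof}
A tangent vector $v=\dot m$ assigns to each word $\gamma$ the element $v(\gamma)=\dot m(\gamma)m(\gamma)^{-1}$ of $\frak g$, and $v(\gamma\delta)=v(\gamma)+\Ad_{m(\gamma)}v(\delta)$. The space $Z_m$ consists of those cocycles which vanish on the relator, that is, of the cocycles on $\pi$.

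A closed equivariant 1-form is $df$ for a unique function $f$ with $f(\widetilde Q)=0$. Its periods $v(\gamma)=f(\gamma\widetilde Q)$ satisfy
$$
f(\gamma x)=v(\gamma)+\Ad_{m(\gamma)}f(x),
$$
so they form a cocycle. Every $v\in Z_m$ arises in this way, from $f_v=\sum\rho_\gamma v(\gamma)$. The class of $df$ vanishes exactly when $f-\zeta$ is equivariant for some $\zeta\in\frak g$. This says that $v(\gamma)=\zeta-\Ad_{m(\gamma)}\zeta$, that is, $v\in B_m$. Hence periods identify $\roman H^1_A$ with $Z_m/B_m$.

Put $\omega_m(v,w)=\sigma(df_v,df_w)$. This expression involves only $m,v,w$ and is invariant under conjugation. Assertion (1) is Poincar\'e duality. Assertion (3) holds since a fixed finite set of words enters $f_v$ on a fundamental domain. Finally, the holonomy of $A+\eta$ along a generator $\gamma$ is $u(1)m(\gamma)$, where $\dot u=u\,\eta(\dot\gamma)$ along the lifted path and $u(0)=1$. Linearizing at $\eta=0$ shows that $d\chi$ is the period map. The velocities in (2) are $d_A$-closed, so (2) follows. \qed
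\enddemo

\head 2. The vector fields\endhead

We recall two facts about compact groups. By Hilbert's theorem \cite{21}, the algebra of invariant polynomial functions on $M$ has finitely many generators $h_1,\dots,h_k$. They separate orbits, so $h=(h_1,\dots,h_k)$ induces a homeomorphism from $M/G$ onto $h(M)\subseteq\bold R^k$.

Next let $K=G_m$. By the slice theorem \cite{4}, the exponential map identifies $G\times_K\Delta$ with a neighborhood of the orbit of $m$, where $\Delta$ is a small ball in $B_m^\perp$. The set $M_{(K)}$ of points with stabilizer conjugate to $K$ corresponds to $G\times_K\Delta^K$; a superscript $K$ indicates fixed vectors. In particular $M_{(K)}$ is a submanifold with tangent space $B_m\oplus(B_m^\perp)^K$ at $m$. Being compact, $M$ has finitely many orbit types.

\proclaim{Lemma 2.1}
The gradients at $m$ of the invariant polynomials fill out $(B_m^\perp)^K$, where $K=G_m$. Consequently $dh_m$ is injective on this space.
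\endproclaim

\demo{Proof}
These gradients form a linear subspace of $(B_m^\perp)^K$. Given $v\in(B_m^\perp)^K$, cut off the function $\langle v,\cdot\rangle$ on $\Delta$ and extend it to a smooth invariant function on $M$. Its gradient at $m$ is $v$. Approximate it in the $C^1$-norm by polynomials and average these over $G$. The subspace is thus dense, so it is the whole space. The last assertion follows by the chain rule. \qed
\enddemo

Call a vector field $V$ on $M$ {\it admissible\/} if it is polynomial, $G$-invariant, and satisfies $dr(V)=0$ everywhere. The next statement is the heart of the proof.

\proclaim{Proposition 2.2}
Every vector of $Z_m$ fixed by $G_m$ is the value at $m$ of an admissible vector field.
\endproclaim

\demo{Proof}
For $m=(a_j,b_j)_j\in M$, let $r_j$ be the product of the first $j$ commutators, with $r_0=1$. Define $m'=(a'_j,b'_j)_j\in M$ by
$$
t_j=r_{j-1}a_jb_j,\qquad a_j'=t_ja_jt_j^{-1},\qquad b_j'=t_jb_jt_j^{-1}.
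\tag2.3
$$
Then $t_j=a_j'b_j'r_{j-1}$. By induction on $j$, the entries of $m$ lie in the group generated by those of $m'$. The converse is clear, so $G_{m'}=G_m$.

Write a tangent vector at $m$ as $v=(a_j\alpha_j,b_j\beta_j)_j$ with $\alpha_j,\beta_j\in\frak g$. The derivative of $aba^{-1}b^{-1}$ in the direction $(a\alpha,b\beta)$ is
$$
ab\,\bigl(b^{-1}\alpha b+\beta-\alpha-a^{-1}\beta a\bigr)\,a^{-1}b^{-1}.
$$
The product rule now gives
$$
dr(v)\,r(m)^{-1}=\sum_j\Bigl((1-\Ad_{a_j'}^{-1})\Ad_{t_j}\beta_j-(1-\Ad_{b_j'}^{-1})\Ad_{t_j}\alpha_j\Bigr).
$$
Define a linear isomorphism $J_m\colon T_mM\to T_{m'}M$ by
$$
J_mv=\bigl((\Ad_{t_j}\beta_j)\,a_j',\ -(\Ad_{t_j}\alpha_j)\,b_j'\bigr)_j .
$$
An element $\zeta\in\frak g$ generates the vector $\zeta\cdot m'=\bigl((\zeta-\Ad_{a_j'}\zeta)a_j',(\zeta-\Ad_{b_j'}\zeta)b_j'\bigr)_j$ at $m'$. Since $\Ad$ is orthogonal, we obtain
$$
\langle dr(v)\,r(m)^{-1},\zeta\rangle=\langle J_mv,\zeta\cdot m'\rangle .
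\tag2.4
$$
Thus $J_m$ maps $Z_m$ onto $B_{m'}^\perp$, for every $m\in M$.

For an invariant polynomial $f$, put
$$
V_f(m)=J_m^{-1}\bigl((\grad f)(m')\bigr).
$$
All these formulas commute with conjugation, and they are polynomial because inversion in $G$ is transposition. By (2.4), $V_f$ is admissible. Now fix $m$ and let $K=G_m=G_{m'}$. By (2.1), applied at $m'$, the vectors $V_f(m)$ fill out $J_m^{-1}\bigl((B_{m'}^\perp)^K\bigr)=Z_m^K$. \qed
\enddemo

\head 3. The stratification\endhead

By means of (1.2) we identify $N(\xi)$ with the compact subset $h(R)$ of $\bold R^k$. The decomposition into orbit types becomes
$$
N(\xi)=\bigcup N_{(K)},\qquad N_{(K)}=h(R\cap M_{(K)}).
\tag3.1
$$
The connected components of the sets $N_{(K)}$ will be called {\it strata\/}. Let $\Cal N_{(K)}$ be the preimage of $N_{(K)}$ in $\Cal N(\xi)$.

\proclaim{Theorem 3.2}
{\rm (1)} The strata are finite in number. They are smooth submanifolds of $\bold R^k$, the closure of each is a union of strata, and any two satisfy Whitney's conditions {\rm (a)} and {\rm (b)}.
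\newline\noindent
{\rm (2)} The projection $\Cal N_{(K)}\to N_{(K)}$ is smooth and has smooth local sections. There is a unique symplectic form $\sigma_{(K)}$ on $N_{(K)}$ which pulls back to the restriction of $\sigma$.
\endproclaim

In (2), maps and forms on $\Cal N_{(K)}$ are tested on smooth families of connections. Assertion (1) says that the strata form a Whitney stratification in the sense of {\smc Goresky-MacPherson}~\cite{10}. As for every Whitney stratification, the cone condition follows: each point has a neighborhood homeomorphic, compatibly with the strata, to the product of a ball and the cone on a stratified link (\cite{10}, Part I, 1.4).

We shall use the following properties of semialgebraic sets, see \cite{3} and \cite{20}.
\roster
\item"(S1)" A set defined from semialgebraic sets by a first order formula is semialgebraic.
\item"(S2)" A semialgebraic set has finitely many connected components, each semialgebraic. The fibres of a semialgebraic map have a bounded number of components.
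\item"(S3)" If $0$ is in the closure of a semialgebraic set, there is an analytic arc $z(t)$ with $z(0)=0$ which lies in the set for small $t>0$.
\item"(S4)" A surjective semialgebraic map has a semialgebraic section. A semialgebraic map on a semialgebraic manifold is $C^1$ outside a closed semialgebraic subset of smaller dimension.
\endroster
By (1.2(1)), (S1) and (S2), the set $R$ is semialgebraic, and the strata are semialgebraic and finite in number.

\proclaim{Lemma 3.3}
Let $m\in R$, $K=G_m$, $y=h(m)$, and $H_m=(Z_m\cap B_m^\perp)^K$.
\newline\noindent
{\rm (1)} There is a submanifold $Y$ of $M$, with $m\in Y\subseteq R$ and $T_mY=H_m$, which $h$ embeds onto a neighborhood of $y$ in $N_{(K)}$.
\newline\noindent
{\rm (2)} There is a diffeomorphism $\Psi$ from a product $D\times D'$ of balls onto a neighborhood of $y=\Psi(0,0)$ in $\bold R^k$ such that, for each stratum $S$, we have $\Psi^{-1}(S)=D\times C_S$ with $C_S$ semialgebraic. For the stratum through $y$, $C_S=\{0\}$.
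\endproclaim

\demo{Proof}
Let $d=\dim H_m$. We first enclose $N_{(K)}$ in a $d$-manifold. Let $L=\exp_m(\Delta^K)$, with $\Delta$ small. By (2.1), $h$ embeds $L$. By the slice theorem, $h(R\cap L)$ is a neighborhood of $y$ in $N_{(K)}$. Write the equation $r=c$ on $L$ in coordinates, and keep a maximal set of its components having independent differentials at $m$. These define a submanifold $Y\subseteq L$ with $T_mY=H_m$ and $R\cap L\subseteq Y$. So, near $y$, the set $N_{(K)}$ lies in the $d$-manifold $h(Y)$.

Now use (2.2) to choose admissible fields $V_1,\dots,V_d$ whose values at $m$ are a basis of $H_m$. Their flows are complete and preserve stabilizers. They also preserve $r$, and hence $R$. Each function $V_ih_j$ is an invariant polynomial, thus a polynomial in $h$. Hence there are polynomial vector fields $W_i$ on $\bold R^k$ with $dh(V_i)=W_i\circ h$. Since $h$ maps integral curves of $V_i$ to those of $W_i$, {\it an integral curve of $W_i$ which meets a stratum stays in it\/}.

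Let $\phi_i^t$ be the local flow of $W_i$. The vectors $W_i(y)$ are a basis of $dh(H_m)$. Choose a linear complement $E$ of this space in $\bold R^k$, and put
$$
\Psi(t,z)=\phi_1^{t_1}\circ\dots\circ\phi_d^{t_d}(y+z),\qquad t\in\bold R^d,\ z\in E.
$$
By the inverse function theorem, $\Psi$ is a diffeomorphism on a product $D\times D'$ of small balls. The point $\Psi(t,z)$ lies in a stratum $S$ if and only if $y+z$ does. So $\Psi^{-1}(S)=D\times C_S$ with $C_S=\{z\in D':y+z\in S\}$.

Near $y$ we now have
$$
\Psi(D\times\{0\})\subseteq N_{(K)}\subseteq h(Y).
$$
The outer terms are submanifolds of the same dimension $d$, so all three sets agree near $y$. Shrinking $Y$, $D$ and $D'$ gives both assertions. Here $Y\subseteq R$ holds because $h^{-1}(h(R))=R$. \qed
\enddemo

\demo{Proof of Theorem 3.2}
(1) The strata are submanifolds by (3.3(1)). Let $S\neq S'$ be strata. The set $S\cap\overline{S'}$ is closed in $S$, and it is open in $S$ by (3.3(2)). Hence it is empty or equal to $S$.

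Condition (b) at $y\in S$ requires that the angle between $x'-x$ and $T_{x'}S'$ tend to $0$ as $x\in S$ and $x'\in S'$ tend to $y$. It implies (a) and is invariant under diffeomorphisms \cite{16}. We may therefore take $S=D\times\{0\}$ and $S'=D\times C$. The semialgebraic set $C$ does not contain $0$, and it is a submanifold since $S'$ is transverse to $\{0\}\times D'$. It suffices to show that
$$
\dist(z,T_zC)=o(|z|)\qquad\text{as }z\to0\text{ in }C.
$$
If this fails then, for some $\varepsilon>0$, the semialgebraic set $\{z\in C:\dist(z,T_zC)\geq\varepsilon|z|\}$ accumulates at $0$. By (S3) it contains, for small $t>0$, an analytic arc $z(t)=t^qe+O(t^{q+1})$ with $e\neq0$ and $q\geq1$. But $t\dot z(t)/q$ is tangent to $C$ at $z(t)$ and differs from $z(t)$ by $O(t^{q+1})$. This is a contradiction.

(2) The projection is $h\circ\chi$, hence smooth. Restricting the family $A_n$ of (1.2(2)) to $n\in Y$ gives a smooth local section. This also proves the uniqueness of $\sigma_{(K)}$.

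Let $m\in R$ have stabilizer $K$. By (1.3), $\omega_m$ is non-degenerate and $K$-invariant on $Z_m\cap B_m^\perp$. Averaging over $K$ shows that it remains non-degenerate on the fixed subspace $H_m$. Define $\sigma_{(K)}$ at $h(m)$ by transporting $\omega_m$ along the isomorphism $dh\colon H_m\to T_{h(m)}N_{(K)}$. By $G$-invariance, any point of the orbit of $m$ gives the same form.

A $C^1$-curve in $R\cap M_{(K)}$ has its velocity at $m$ in $Z_m\cap T_mM_{(K)}=B_m\oplus H_m$. Both $dh$ and $\omega_m$ annihilate $B_m$. So any two such velocities satisfy
$$
\sigma_{(K)}(dh(v),dh(w))=\omega_m(v,w).
\tag3.4
$$
Together with (1.3(2)), this shows that $\sigma_{(K)}$ pulls back to $\sigma$. In turn, $\sigma_{(K)}$ is locally the pull back of the constant form $\sigma$ by a smooth section. It is therefore smooth and closed. \qed
\enddemo

\proclaim{Theorem 3.5}
The symplectic volume of every stratum is finite.
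\endproclaim

\demo{Proof}
Let $S\subseteq N_{(K)}$ be a stratum of dimension $d>0$. By (S4) there is a semialgebraic map $\psi\colon S\to R$ with $h\circ\psi=\roman{id}$, and it is $C^1$ on an open semialgebraic set $S^\circ\subseteq S$ of full measure. By (3.4) and (1.3(3)),
$$
|\sigma_{(K)}(v,w)|\leq C\,|d\psi(v)|\,|d\psi(w)|
$$
on $S^\circ$. Thus the symplectic volume density is at most a constant times the euclidean $d$-dimensional density pulled back by $\psi$. The latter is at most $\sum_I|d\psi_{i_1}\wedge\dots\wedge d\psi_{i_d}|$, where $I=(i_1,\dots,i_d)$ runs through the choices of $d$ matrix entries.

The map $\psi_I=(\psi_{i_1},\dots,\psi_{i_d})$ sends $S^\circ$ into $[-1,1]^d$. By (S2), its fibres have at most $b_I$ components, for some finite $b_I$. A regular point of $\psi_I$ is isolated in its fibre, so each fibre contains at most $b_I$ regular points. The change of variables formula yields
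$$
\int_{S^\circ}|d\psi_{i_1}\wedge\dots\wedge d\psi_{i_d}|\leq 2^d\,b_I .
$$
Summing over $I$ completes the proof. \qed
\enddemo

\head 4. An example\endhead

In genus $1$ the point $m'$ of (2.3) is the conjugate of $m=(a,b)$ by $ab$. If $f$ has gradient $(\lambda a,\mu b)$ at $m$, then $V_f(m)=(-a\mu,b\lambda)$. When $f$ depends on $a$ alone, the flow of $V_f$ is $(a,b\exp t\lambda)$, a twist flow of {\smc Goldman}~\cite{9}.

For $G=\roman{SU}(2)$ we may take for $h$ the traces $x,y,z$ of $a,b,ab$. Then $N(\xi)$ is the part of the cubic surface $x^2+y^2+z^2-xyz=4$ inside the cube $[-2,2]^3$. Its strata are the four nodes and their complement. The vector fields induced by the $V_f$ vanish at the nodes and span the tangent plane at every other point.

\Refs
\widestnumber\no{99}

\ref\no 1\by A. Alekseev, A. Malkin, and E. Meinrenken\paper Lie group valued moment maps\jour J. Differential Geom.\vol 48\yr 1998\pages 445--495\endref

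\ref\no 2\by M. F. Atiyah and R. Bott\paper The Yang-Mills equations over Riemann surfaces\jour Philos. Trans. Roy. Soc. London Ser. A\vol 308\yr 1983\pages 523--615\endref

\ref\no 3\by J. Bochnak, M. Coste, and M.-F. Roy\book Real Algebraic Geometry\publ Springer\yr 1998\endref

\ref\no 4\by G. E. Bredon\book Introduction to Compact Transformation Groups\publ Academic Press\yr 1972\endref

\ref\no 5\by R. Cushman and J. \'Sniatycki\paper Differential structure of orbit spaces\jour Canad. J. Math.\vol 53\yr 2001\pages 715--755\endref

\ref\no 6\by T. Diez and G. Rudolph\paper Symplectic reduction in infinite dimensions\paperinfo arXiv:2409.05829\endref

\ref\no 7\by J. Watts\paper Differential spaces, vector fields, and orbit-type stratifications\paperinfo arXiv:1104.4084; Proposition 7.11 there gives an account of the result of [19] on hamiltonian flows\endref

\ref\no 8\by W. M. Goldman\paper The symplectic nature of fundamental groups of surfaces\jour Adv. Math.\vol 54\yr 1984\pages 200--225\endref

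\ref\no 9\by W. M. Goldman\paper Invariant functions on Lie groups and Hamiltonian flows of surface group representations\jour Invent. Math.\vol 85\yr 1986\pages 263--302\endref

\ref\no 10\by M. Goresky and R. MacPherson\book Stratified Morse Theory\publ Springer\yr 1988\endref

\ref\no 11\by K. Guruprasad\paper Some remarks on the symplectic pairing on the moduli space of representations of the fundamental group of surfaces\jour Publ. RIMS Kyoto Univ.\vol 34\yr 1998\pages 19--25\endref

\ref\no 12\by J. Huebschmann\paper The singularities of Yang-Mills connections for bundles on a surface. I. The local model\paperinfo dg-ga/9411006\endref

\ref\no 13\by J. Huebschmann\paper The singularities of Yang-Mills connections for bundles on a surface. II. The stratification\paperinfo dg-ga/9411007\endref

\ref\no 14\by J. Huebschmann\paper Symplectic and Poisson structures of certain moduli spaces, I and II\paperinfo hep-th/9312112 and dg-ga/9412003\endref

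\ref\no 15\by L. C. Jeffrey\paper Symplectic forms on moduli spaces of flat connections on 2-manifolds\paperinfo alg-geom/9404013\endref

\ref\no 16\by J. Mather\paper Notes on topological stability\jour Bull. Amer. Math. Soc.\vol 49\yr 2012\pages 475--506\endref

\ref\no 17\by C. Meusburger\paper Dual generators of the fundamental group and the moduli space of flat connections\paperinfo hep-th/0607169\endref

\ref\no 18\by M. Mol\paper Stratification of the transverse momentum map\paperinfo arXiv:2109.13874\endref

\ref\no 19\by R. Sjamaar and E. Lerman\paper Stratified symplectic spaces and reduction\jour Ann. of Math.\vol 134\yr 1991\pages 375--422\endref

\ref\no 20\by L. van den Dries\book Tame Topology and O-minimal Structures\publ Cambridge University Press\yr 1998\endref

\ref\no 21\by H. Weyl\book The Classical Groups\publ Princeton University Press\yr 1946\endref

\endRefs
\enddocument
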